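\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{fullpage}

\newcommand{\disk}{\mathbb{D}}
\newcommand{\cbar}{\overline{\mathbb{C}}}
\newcommand{\Ao}{\mathcal{A}^o}
\newcommand{\mba}{\widetilde{\mathcal{M}}(0,2)}
\newcommand{\dbar}{\bar\partial}
\newcommand{\Cau}{\mathcal{C}}
\newcommand{\id}{\mathrm{Id}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Rigged annuli and the Teichm\"uller space of the annulus:\\ a proof by linearization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Radnell and Schippers proved that the Neretin-Segal semigroup of annuli with
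quasisymmetric boundary parametrizations is a quotient of the Teichm\"uller space
of the annulus by $\mathbb{Z}$, that the resulting complex structure agrees with
the one defined by non-overlapping conformal maps, and that multiplication is
holomorphic. We give a short proof which uses no holomorphic motions. The inverse
function theorem reduces the comparison of the two structures to the extension of
a vector field across a quasicircle, and this is done by an explicit formula. The
argument also realizes the Teichm\"uller space as a domain in a Banach space on
which $\mathbb{Z}$ acts by translations.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and statement of results}

The diffeomorphism group of the circle has no complexification \cite{Lempert}.
Its place is taken by a semigroup, found by Neretin \cite{Neretin} and Segal
\cite{Segal}, whose elements are annuli with parametrized boundary curves and
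whose product is sewing. If the parametrizations, or \emph{riggings}, are allowed
to be quasisymmetric, there are two ways to put coordinates on this semigroup.
One can deform a fixed annulus $A$ quasiconformally, which leads to the
Teichm\"uller space $T(A)$. Or one can fill in the two holes, and take the
pre-Schwarzian derivatives of the resulting pair of conformal maps. Radnell and
Schippers \cite{RS12} showed that both lead to the same complex manifold. The
purpose of this paper is to give a simpler proof of their theorem, which consists
of the following statements.

\medskip
\noindent{\bf Results}:
\begin{enumerate}
\item The semigroup is the quotient of $T(A)$ by a free, properly discontinuous
action of $\mathbb{Z}$ by biholomorphisms (Proposition \ref{pr:models} and
Theorem \ref{th:main}).
\item The pre-Schwarzian coordinates map it bijectively onto an open subset of a
Banach space (Theorem \ref{th:main}).
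\item The complex structures given by (1) and (2) coincide (Theorem
\ref{th:main}).
\item Multiplication is holomorphic (Theorem \ref{th:mult}).
\item The quasiconformally extendible conformal maps of the disk into itself
which fix $0$ and have relatively compact image form a complex submanifold, on
which composition is holomorphic (Corollary \ref{co:bounded}).
\end{enumerate}
Holomorphic always means complex Fr\'echet differentiable.

The proof of (3) in \cite{RS12} turns a complex line in the coordinates into a
holomorphic motion of two disks, extends the motion to the sphere by
S{\l}odkowski's theorem \cite{Slodkowski}, and then passes from holomorphy along
lines to holomorphy. The same method is used for other bordered surfaces in
\cite{RS10}. Four further ingredients are taken from \cite{RS06, RS09}: the
openness in (2), the existence of quasiconformal maps with prescribed boundary
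values (again by the extended lambda-lemma), proper discontinuity, and the
holomorphy of sewing. A general form of the link between holomorphic motions and
Teichm\"uller spaces is Mitra's universal property \cite{Mitra}. For smooth
riggings, complex structures on the semigroup are compared by Henriques and Tener
\cite{HT}.

None of these results is used here. We show that one map $\Lambda$, from Beltrami
coefficients on $A$ to a Banach space, has local holomorphic sections, and we
read off (1)--(5) from this. By the inverse function theorem we need only a right
inverse for the derivative of $\Lambda$. The point is that this problem is
linear. The two holes can be treated separately, and the solutions cut off and
added, with no injectivity to be checked. We also use $\log f'(0)$ as a coordinate
in place of $f'(0)$, which makes the $\mathbb{Z}$ action a translation.

Several of the ideas have earlier sources. Inverting a derivative by means of a
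Lipschitz reflection is the classical approach to the Bers embedding
\cite{Ahlfors63, Bers66}, and our extension formula is a linear version of that
of Ahlfors. For the pre-Schwarzian derivative on a single disk see
\cite{Teo, Matsuzaki}. The approximation in Lemma \ref{le:extension} is a device
of Farrell \cite{Farrell}, and the construction in Lemma \ref{le:transitive} is
taken from \cite[Section 2.4]{AJKS}. The estimate in Lemma \ref{le:derivative} is
the one used in \cite{RS12}, and sewing is lifted to Beltrami coefficients as in
\cite{RS06}.

The rest of this section lists the classical facts we need and defines the
semigroup. Section \ref{se:model} describes it by non-overlapping maps, and
Section \ref{se:teich} introduces $\Lambda$. The main results are proved in
Section \ref{se:complex}.

\subsection{Facts on quasiconformal mappings}

Let $\disk=\{|z|<1\}$, $\disk^*=\cbar\setminus\overline{\disk}$, and
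$\mathbb{A}_r=\{r\le |z|\le 1\}$ for $0<r<1$. A \emph{quasisymmetry} of $S^1$ is a
map $e^{2\pi ix}\mapsto e^{2\pi ih(x)}$, where $h$ is an increasing homeomorphism
of $\mathbb{R}$ with $h(x+1)=h(x)+1$, and $(h(x+t)-h(x))/(h(x)-h(x-t))$ lies
between two positive constants. For compact $A\subset\mathbb{C}$, let $M(A)$ be
the open unit ball of $L^\infty(A)$; its elements are extended by zero. For
bounded $\nu$ of compact support, the Cauchy transform
\[
\Cau\nu(z)=\frac1\pi\iint\frac{\nu(\zeta)}{z-\zeta}\,d\xi\,d\eta
\]
is the unique continuous distributional solution of $\dbar u=\nu$ which vanishes
at $\infty$. Besides standard facts on conformal maps, we use the following.

\begin{enumerate}
\item[(Q1)] (Ahlfors-Bers \cite{AB}, \cite[Chapter 5]{AIM}.) For $\mu\in M(A)$
there is a unique quasiconformal map $w^\mu$ of $\cbar$ with dilatation $\mu$ such
that $w^\mu(0)=0$ and $w^\mu(z)=z+O(1)$ at $\infty$. The map
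$\mu\mapsto w^\mu-\id$ is holomorphic from $M(A)$ to $C(\cbar)$ with the supremum
norm. Its derivative at $0$ is $\nu\mapsto\Cau\nu-\Cau\nu(0)$.

\item[(Q2)] (Removability \cite[V.3]{LV}.) Quasicircles have zero area, and a
homeomorphism which is $K$-quasiconformal off finitely many disjoint quasicircles
is $K$-quasiconformal.

\item[(Q3)] (Beurling-Ahlfors \cite{BA}, \cite[II.6--7]{LV}.) For $h$ as above,
\[
H(x+iy)=\frac12\int_0^1\bigl(h(x+ty)+h(x-ty)\bigr)dt
+i\int_0^1\bigl(h(x+ty)-h(x-ty)\bigr)dt
\]
is a quasiconformal self-map of the upper half-plane with boundary values $h$.
Conversely, a quasiconformal map between one-sided collars of $S^1$ restricts to
a quasisymmetry, if it preserves $S^1$ and its orientation.

\item[(Q4)] (Ahlfors \cite{Ahlfors63}.) For every quasicircle there is a
homeomorphism of $\cbar$, bi-Lipschitz in the spherical metric, which fixes the
curve pointwise and exchanges its two sides.
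\end{enumerate}
Ahlfors states (Q4) in the Euclidean metric, for curves through $\infty$. A
Euclidean bi-Lipschitz map of $\mathbb{C}$ is spherically bi-Lipschitz, so our
form follows by rotating the sphere.

A \emph{split submersion} is a holomorphic map of complex Banach manifolds which
has a local holomorphic section through every point of its domain. Its image is
open. A map defined on that image is holomorphic as soon as its composition with
the submersion is.

\subsection{The semigroup of rigged annuli}

\begin{definition}
A \emph{rigged annulus} is a bordered Riemann surface $A$ with homeomorphisms
$\phi_1,\phi_2$ of $S^1$ onto its boundary curves such that, after a conformal
identification of $A$ with some $\mathbb{A}_r$, the maps $\phi_1/r$ and $\phi_2$
are quasisymmetries of $S^1$. We write $\mba$ for the set of rigged annuli up to
biholomorphisms which preserve the riggings. The product of $(A,\phi)$ and
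$(A',\phi')$ is obtained by identifying $\phi_1(z)$ with $\phi_2'(z)$ and keeping
the riggings $(\phi_1',\phi_2)$.
\end{definition}

The product carries the unique complex structure which agrees with those of the
two pieces. Its existence and uniqueness will be recovered in the proof of
Theorem \ref{th:mult}.

\begin{lemma}\label{le:transitive}
Between any two rigged annuli there is a quasiconformal homeomorphism which
preserves the riggings.
\end{lemma}

\begin{proof}
The quasiconformal map $x+iy\mapsto r^ye^{2\pi ix}$ identifies the cylinder
$Z=\{0\le y\le1\}/\mathbb{Z}$ with $\mathbb{A}_r$. So it suffices to find a
quasiconformal self-map of $Z$ with given quasisymmetric values on the two ends.
By composition and symmetry, we may take these to be $h$ on $y=0$ and the
identity on $y=1$. Since $h(x)-x$ has period $1$, the map $H$ of (Q3) commutes
with $z\mapsto z+1$, and $H(x+i)=x+c+i$, where $c$ is the mean of $h(x)-x$. Follow
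$H$ by the shear $x+iy\mapsto x-cy+iy$.
\end{proof}

\section{The model by non-overlapping mappings}\label{se:model}

\subsection{Pairs of conformal maps and their coordinates}

\begin{definition}
Let $\Ao$ be the set of pairs $a=(f,g)$ of one-to-one holomorphic maps
$f:\disk\to\mathbb{C}$ and $g:\disk^*\to\cbar$, with quasiconformal extensions to
$\mathbb{C}$ and $\cbar$ respectively, such that
\[
f(\overline{\disk})\cap g(\overline{\disk^*})=\emptyset,\qquad f(0)=0,\qquad
g(z)=z+O(1)\text{ at }\infty.
\]
\end{definition}

The set $A_a=\cbar\setminus(f(\disk)\cup g(\disk^*))$ is a closed annulus bounded
by quasicircles. We give it the bordered structure coming from a conformal map
onto a round annulus. By (Q3), the boundary values of $f$ and $g$ make it a rigged
annulus.

Put $\Psi(f)=f''/f'$ and $Sg(z)=1/g(1/z)$. Let $A^1_\infty$ be the Banach space of
holomorphic functions on $\disk$ with
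$\|\varphi\|=\sup(1-|z|^2)|\varphi(z)|<\infty$. Bieberbach's inequality gives
$\|\Psi(f)\|\le6$ for every univalent $f$. Define
\[
B:\Ao\to X:=A^1_\infty\oplus\mathbb{C}\oplus A^1_\infty,\qquad
B(f,g)=\bigl(\Psi(f),\,f'(0),\,\Psi(Sg)\bigr).
\]
This map is injective, because $f(0)=Sg(0)=0$ and $(Sg)'(0)=1$. It is the chart
which defines the complex structure of non-overlapping maps in \cite{RS12}, where
it appears as the slice $g'(\infty)=1$ of a chart on unnormalized pairs. We do not
assume that its image is open.

\subsection{Quasiconformal deformation of a pair}

For $a=(f,g)\in\Ao$ define
\[
\Pi_a:M(A_a)\to\Ao,\qquad \Pi_a(\mu)=(w^\mu\circ f,\,w^\mu\circ g).
\]

\begin{lemma}\label{le:glue}
Let $a,b\in\Ao$, and let $h:A_a\to A_b$ be a quasiconformal homeomorphism with
dilatation $\mu$ which preserves the riggings. Then $h=w^\mu$ on $A_a$, and
$b=\Pi_a(\mu)$. In particular, if $h$ is conformal then $h=\id$ and $a=b$.
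\end{lemma}

\begin{proof}
Write $a=(f,g)$ and $b=(f_1,g_1)$. Extend $h$ to the sphere by $f_1\circ f^{-1}$
and $g_1\circ g^{-1}$. By (Q2) the extension is quasiconformal. It has the
dilatation and the normalization of $w^\mu$.
\end{proof}

\begin{proposition}\label{pr:models}
Each $\Pi_a$ is onto, and $b\mapsto A_b$ is a bijection from $\Ao$ to $\mba$.
\end{proposition}

\begin{proof}
Lemmas \ref{le:transitive} and \ref{le:glue} show that $\Pi_a$ is onto and that
$b\mapsto A_b$ is injective. Given a rigged annulus $A'$, take $h:A_a\to A'$ from
Lemma \ref{le:transitive}, with dilatation $\mu$. Then $w^\mu\circ h^{-1}$ is a
biholomorphism of $A'$ onto $A_{\Pi_a(\mu)}$ which preserves the riggings.
\end{proof}

From now on we identify the semigroup with $\Ao$.

\section{The relation with the Teichm\"uller space of the annulus}\label{se:teich}

\subsection{Teichm\"uller space and the twist group}

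Fix any $a=(f,g)\in\Ao$ and put $A=A_a$. By Proposition \ref{pr:models}, this
covers every choice of base annulus and base rigging. The Teichm\"uller space
$T(A)$ is the quotient of $M(A)$ in which $\mu$ and $\nu$ are identified if, for
some biholomorphism $\sigma:w^\mu(A)\to w^\nu(A)$, the map
$(w^\nu)^{-1}\circ\sigma\circ w^\mu$ is homotopic to the identity rel
$\partial A$. Its complex structure is the one for which the projection
$\Phi:M(A)\to T(A)$ is a split submersion \cite[Chapter 3]{Nag}. This is all we
need to know about it.

Let $w$ be a homeomorphism of $\cbar$ which is conformal near $0$ and $\infty$,
with $w(0)=0$ and $w(z)=z+O(1)$ at $\infty$. Then $w(z)/z$ is continuous and
non-zero on the whole sphere, so it has a unique continuous logarithm vanishing
at $\infty$. Let $\ell(w)$ be the value of this logarithm at $0$. Clearly
\begin{equation}\label{eq:ell}
e^{\ell(w)}=w'(0),\qquad \ell(w_1\circ w_2)=\ell(w_1)+\ell(w_2).
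\end{equation}

Let $\rho$ be a quasiconformal self-map of $A$ which fixes $\partial A$ pointwise,
and extend it by the identity. If $\gamma$ is an arc in $A$ from the outer to the
inner boundary, then $\ell(\rho)/2\pi i$ is the winding number of the loop
$\rho(\gamma)-\gamma$ about $0$. This integer identifies the group of such maps,
modulo homotopy rel $\partial A$, with $\mathbb{Z}$. Indeed, a Dehn twist has the
value $\pm1$. If the value is $0$, then $\rho$ lifts to a map of the covering strip
fixing both edges, and the straight-line homotopy to the identity descends to
$A$. This group $\mathbb{Z}$ acts on $T(A)$ by replacing $w^\mu$ with
$w^\mu\circ\rho$.

\subsection{Coordinates on $T(A)$}

Define $\Lambda_a:M(A)\to X$ by
\[
\Lambda_a(\mu)=\bigl(\Psi(w^\mu\circ f),\ \ell(w^\mu),\ \Psi(S(w^\mu\circ g))\bigr).
\]
By \eqref{eq:ell},
\begin{equation}\label{eq:exp}
B\circ\Pi_a=\varepsilon\circ\Lambda_a,\qquad\text{where }\
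\varepsilon(\varphi,c,\psi)=(\varphi,\,f'(0)e^c,\,\psi).
\end{equation}

\begin{lemma}\label{le:fibers}
$\Phi(\mu)=\Phi(\nu)$ if and only if $\Lambda_a(\mu)=\Lambda_a(\nu)$. The action of
$n\in\mathbb{Z}$ adds $(0,2\pi in,0)$ to $\Lambda_a$.
\end{lemma}

\begin{proof}
A map $\sigma$ as in the definition of $T(A)$ preserves the riggings, so it is the
identity by Lemma \ref{le:glue}. Hence $\Phi(\mu)=\Phi(\nu)$ exactly when
$\Pi_a(\mu)=\Pi_a(\nu)$ and the map $\rho=(w^\nu)^{-1}\circ w^\mu$, which is then
the identity off the interior of $A$, has $\ell(\rho)=0$. By \eqref{eq:ell},
\eqref{eq:exp} and the injectivity of $B$, this says that
$\Lambda_a(\mu)=\Lambda_a(\nu)$. The second claim follows from \eqref{eq:ell}.
\end{proof}

For a vector field $W$, write $W^\sharp(z)=-z^2W(1/z)$ for its expression in the
coordinate $1/z$. Note that $W^{\sharp\sharp}=W$.

\begin{lemma}\label{le:derivative}
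$\Lambda_a$ is holomorphic. For $\nu\in L^\infty(A)$ and $W=\Cau\nu-\Cau\nu(0)$,
\begin{equation}\label{eq:derivative}
D\Lambda_a(0)\nu=\bigl((W'\circ f)',\ W'(0),\ ((W^\sharp)'\circ Sg)'\bigr).
\end{equation}
\end{lemma}

\begin{proof}
By (Q1) and Cauchy's formula, $\mu\mapsto(1-|z|^2)\Psi(w^\mu\circ f)(z)$ is
holomorphic for each $z\in\disk$. All these functions are bounded by $6$. Cauchy's
estimates therefore bound their Taylor coefficients at a given $\mu$ uniformly in
$z$, so the Taylor series converges in the norm of $A^1_\infty$. Thus the first
component of $\Lambda_a$ is holomorphic, and its derivative can be computed
pointwise. The same holds for the third. The second is a continuous logarithm of
the holomorphic function $\mu\mapsto(w^\mu)'(0)$.

At $t=0$, the derivative of $w^{t\nu}$ is $W$ and that of $Sw^{t\nu}$ is
$W^\sharp$. Now differentiate the identity
$\Psi(w\circ f)=\Psi(f)+(\log w'\circ f)'$, and its analogue for
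$S(w\circ g)=Sw\circ Sg$.
\end{proof}

\section{The complex structures and multiplication}\label{se:complex}

\subsection{Extending a vector field across a quasicircle}

\begin{lemma}\label{le:extension}
Let $f$ map $\disk$ conformally onto a bounded quasidisk $\Omega$, with $f(0)=0$,
and let $U$ be a bounded open neighbourhood of $\overline\Omega$. For
$(\varphi,c)\in A^1_\infty\oplus\mathbb{C}$, let $V$ be the holomorphic function on
$\Omega$ with
\begin{equation}\label{eq:V}
V(0)=0,\qquad V'(0)=c,\qquad (V'\circ f)'=\varphi.
\end{equation}
There is a bounded linear map $(\varphi,c)\mapsto\nu$ into
$L^\infty(U\setminus\overline\Omega)$ such that $\Cau\nu=V$ on $\Omega$ and
$\Cau\nu=0$ off $U$.
\end{lemma}

\begin{proof}
Let $d$ denote the distance to $\partial\Omega$. The Schwarz lemma gives
$d(f(z))\le(1-|z|^2)|f'(z)|$, and so
\begin{equation}\label{eq:schwarz}
d\,|V''|\le\|\varphi\|\quad\text{on }\Omega.
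\end{equation}
Let $\lambda:\mathbb{C}\to\overline\Omega$ be the identity on $\overline\Omega$ and
the reflection of (Q4) outside. It is Lipschitz on bounded sets. Since the
reflection is bi-Lipschitz and fixes $\partial\Omega$, we have
$|z-\zeta|\le L|\lambda(z)-\zeta|$ for $z\in U$ and $\zeta\in\partial\Omega$, with a
constant $L$. Taking $\zeta$ nearest to $\lambda(z)$ gives
\begin{equation}\label{eq:reflect}
|z-\lambda(z)|\le(L+1)\,d(\lambda(z))\quad\text{on }U.
\end{equation}

Fix a smooth $\chi$ with compact support in $U$, equal to $1$ near
$\overline\Omega$. Extend $V$ by its tangent line at the reflected point:
\[
\widehat V=V(\lambda)+(z-\lambda)V'(\lambda),\qquad\text{so that}\qquad
\dbar\widehat V=(z-\lambda)V''(\lambda)\,\dbar\lambda
\]
almost everywhere. Define
\begin{equation}\label{eq:nu}
\nu=\chi\,(z-\lambda)V''(\lambda)\,\dbar\lambda+\widehat V\,\dbar\chi
\quad\text{on }U\setminus\overline\Omega,
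\end{equation}
and $\nu=0$ elsewhere. This is linear in $(\varphi,c)$. The first term is bounded
by a constant times $\|\varphi\|$, by \eqref{eq:schwarz} and \eqref{eq:reflect}.
The second is bounded by a constant times $\|\varphi\|+|c|$, since $\lambda$ maps
the support of $\dbar\chi$ to a compact subset of $\Omega$.

Suppose first that $V$ is holomorphic near $\overline\Omega$. Then $\chi\widehat V$
is Lipschitz with compact support, and $\dbar(\chi\widehat V)=\nu$. Hence
$\Cau\nu=\chi\widehat V$, which is $V$ on $\Omega$ and $0$ off $U$.

In general, take Jordan domains $\Omega_n\supset\overline\Omega$ decreasing to
$\overline\Omega$, with Riemann maps $f_n$ such that $f_n(0)=0$ and
$f_n'(0)/f'(0)>0$. Define $V_n$ on $\Omega_n$ by \eqref{eq:V} with $f_n$ in place
of $f$. By Carath\'eodory's kernel theorem, $V_n\to V$ locally uniformly on
$\Omega$. Each $V_n$ satisfies \eqref{eq:schwarz}, because $d$ is at most the
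distance to $\partial\Omega_n$ on $\Omega$. So the functions $\nu_n$ obtained by
putting $V_n$ in \eqref{eq:nu}, with the same $\lambda$ and $\chi$, converge to
$\nu$ boundedly almost everywhere. Therefore $\Cau\nu_n\to\Cau\nu$ pointwise. By
the first case, $\Cau\nu_n$ is $V_n$ on $\Omega$ and $0$ off $U$.
\end{proof}

\subsection{Equality of the two complex structures}

\begin{proposition}\label{pr:submersion}
For every $a\in\Ao$, the map $\Lambda_a:M(A_a)\to X$ is a split submersion.
\end{proposition}

\begin{proof}
Write $a=(f,g)$, and choose disjoint open neighbourhoods $U_0$ of
$f(\overline{\disk})$ and $U_\infty$ of $g(\overline{\disk^*})$. Let
$(\varphi,c,\psi)\in X$. Apply Lemma \ref{le:extension} to $f$, $U_0$ and
$(\varphi,c)$ to get $V_0$ and $\nu_0$. Apply it to $Sg$, $1/U_\infty$ and
$(\psi,0)$ to get $V_\infty$ and $\nu_\infty$. Put
\[
W=\Cau\nu_0+(\Cau\nu_\infty)^\sharp,\qquad
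\nu=\dbar W=\nu_0+(z/\bar z)^2\,\nu_\infty(1/z).
\]
The two terms of $W$ vanish off $U_0$ and off $U_\infty$ respectively. So $W=V_0$ on
$f(\disk)$ and $W^\sharp=V_\infty$ on $Sg(\disk)$. In particular $W(0)=0$, and $W$ is
bounded because $V_\infty$ vanishes to second order at $0$. By Liouville's theorem,
$W=\Cau\nu-\Cau\nu(0)$. Now \eqref{eq:derivative} and \eqref{eq:V} give
$D\Lambda_a(0)\nu=(\varphi,c,\psi)$.

Thus $E(\varphi,c,\psi)=\nu$ defines a bounded linear right inverse
$E:X\to L^\infty(A_a)$ of $D\Lambda_a(0)$. By the inverse function theorem,
$\Lambda_a\circ E$ is biholomorphic near $0$, and $E\circ(\Lambda_a\circ E)^{-1}$ is
a local holomorphic section of $\Lambda_a$ through $0$.

For any other $\mu\in M(A_a)$, put $w=w^\mu$ and $b=\Pi_a(\mu)$. For
$\nu\in M(A_b)$, the dilatation of $w^\nu\circ w$ is
\[
R(\nu)=\frac{\mu+\theta\,(\nu\circ w)}{1+\bar\mu\,\theta\,(\nu\circ w)},
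\qquad\theta=\overline{w_z}/w_z.
\]
The map $R:M(A_b)\to M(A_a)$ is holomorphic, $R(0)=\mu$, and
$\Lambda_a\circ R=\Lambda_b+(0,\ell(w),0)$. So a section of $\Lambda_b$ through $0$
gives a section of $\Lambda_a$ through $\mu$.
\end{proof}

\begin{theorem}\label{th:main}
Let $a\in\Ao$ and $A=A_a$.
\begin{enumerate}
\item $\Lambda_a$ induces a biholomorphism of $T(A)$ onto an open set
$\mathcal{D}\subset X$, under which $n\in\mathbb{Z}$ acts as translation by
$(0,2\pi in,0)$. In particular, $\mathbb{Z}$ acts freely and properly
discontinuously by biholomorphisms.
\item $B(\Ao)$ is open in $X$, so $B$ is a global chart on $\Ao$.
\item In this chart, $\Pi_a$ is a split submersion and induces a biholomorphism
$T(A)/\mathbb{Z}\to\Ao$.
\end{enumerate}
\end{theorem}

\begin{proof}
The maps $\Phi$ and $\Lambda_a$ are split submersions, and by Lemma
\ref{le:fibers} they have the same fibers. So the image $\mathcal{D}$ of
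$\Lambda_a$ is open, and the induced bijection $T(A)\to\mathcal{D}$ is holomorphic
in both directions. The same lemma describes the action, which proves (1).

The map $\varepsilon$ in \eqref{eq:exp} is a local biholomorphism whose non-empty
fibers are the orbits of these translations. It therefore induces a
biholomorphism of $\mathcal{D}/\mathbb{Z}$ onto the open set
$\varepsilon(\mathcal{D})$. Since $\Pi_a$ is onto,
$\varepsilon(\mathcal{D})=B(\Ao)$. Together with \eqref{eq:exp}, this proves (2)
and (3).
\end{proof}

\begin{remark}
The biholomorphism in (3) sends the class of a quasiconformal map $h:A\to A'$ to
the annulus $A'$ rigged by $(h\circ f,h\circ g)$. It is the map called
$K\circ P^{-1}$ in \cite{RS12}, and its inverse is called $L$ there. As $B$ does not
involve $a$, the complex structure inherited from $T(A)$ is independent of the
base.
\end{remark}

\subsection{Holomorphy of multiplication}

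\begin{theorem}\label{th:mult}
Multiplication $\Ao\times\Ao\to\Ao$ is holomorphic.
\end{theorem}

\begin{proof}
For $0<r<1$ write $\Pi_r$ for $\Pi_a$ with $a=(rz,z)$, whose annulus is
$\mathbb{A}_r$. Given $\mu\in M(\mathbb{A}_r)$ and $\nu\in M(\mathbb{A}_s)$, define
$\mu*\nu\in M(\mathbb{A}_{rs})$ to be $\mu(z)$ on $\mathbb{A}_r$ and $\nu(z/r)$ on
$r\mathbb{A}_s$. We claim that
\begin{equation}\label{eq:product}
\Pi_r(\mu)\cdot\Pi_s(\nu)=\Pi_{rs}(\mu*\nu).
\end{equation}
Put $w=w^{\mu*\nu}$. The maps
\[
w^\mu(z)\mapsto w(z)\quad(z\in\mathbb{A}_r),\qquad\qquad
w^\nu(z)\mapsto w(rz)\quad(z\in\mathbb{A}_s)
\]
are conformal in the interior, since in each case the two dilatations agree. For
$z\in S^1$, they send the points $w^\mu(rz)$ and $w^\nu(z)$, which are to be sewn
together, to the same point $w(rz)$. They send the remaining riggings $w^\nu(sz)$
and $w^\mu(z)$ to $w(rsz)$ and $w(z)$. So they identify the sewn annulus with
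$w(\mathbb{A}_{rs})$, riggings included. This gives the sewn annulus a complex
structure which agrees with those of the pieces. It is the only one, by (Q2),
because the seam $w(rS^1)$ is a quasicircle. This proves \eqref{eq:product}.

The map $(\mu,\nu)\mapsto\mu*\nu$ is the restriction of a bounded linear map, so the
right side of \eqref{eq:product} is holomorphic in $(\mu,\nu)$. Since
$\Pi_r\times\Pi_s$ is a split submersion onto $\Ao\times\Ao$, the theorem follows.
\end{proof}

\subsection{Bounded univalent functions}

Let $\mathcal{E}^o$ be the set of pairs $(f,\id)$ in $\Ao$. These correspond to the
quasiconformally extendible univalent maps $f$ with $f(0)=0$ and
$f(\overline{\disk})\subset\disk$.

\begin{corollary}\label{co:bounded}
$\mathcal{E}^o$ is a complex submanifold of $\Ao\cong T(A)/\mathbb{Z}$, and
composition is holomorphic on it.
\end{corollary}

\begin{proof}
$B(\mathcal{E}^o)$ is the intersection of the open set $B(\Ao)$ with the
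complemented subspace $A^1_\infty\oplus\mathbb{C}\oplus\{0\}$, so $\mathcal{E}^o$ is a
submanifold. The annulus of $(f_1\circ f_2,\id)$ is the union of $A_{(f_1,\id)}$ and
$f_1(A_{(f_2,\id)})$, joined along the curve parametrized by $f_1|_{S^1}$. Hence
$(f_1,\id)\cdot(f_2,\id)=(f_1\circ f_2,\id)$, and Theorem \ref{th:mult} applies.
\end{proof}

\end{document}
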